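\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bte}{\textsc{BringToEquilibrium}}
\newcommand{\scale}{\textsc{ScaleUniformly}}

\title{Short Proofs for the Complexity and Approximation of\\ Continuous Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{continuous network design problem} (CNDP) asks for edge capacities that minimize their purchase cost plus the travel time at the resulting Wardrop equilibrium. Gairing, Harks, and Klimm proved that CNDP with affine latencies is strongly $\NP$-hard and $\APX$-hard on directed and on undirected networks. We obtain all of these statements from one short reduction. It turns a graph with $n$ vertices, $m$ edges, and vertex cover number $\tau$ into an instance whose optimum is exactly $24n+20m+\tau$, whether or not the network is directed. The instance has unit demands, unit construction costs, and three different latency functions. We also derive their best-of-two approximation guarantee, which is $49/41$ for affine latencies, from a single linear identity.
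\end{abstract}

\begin{center}
{\bf Keywords}: Network design, Wardrop equilibrium, Vertex cover, Hardness of approximation
\end{center}

\section{Introduction}

In Wardrop's model of traffic~\cite{Wardrop}, every user travels along a fastest route. A planner who buys capacity must anticipate this behavior, since an additional road can attract traffic that would be better served elsewhere~\cite{Braess}. The \emph{continuous network design problem} (CNDP) is a standard formulation of the planner's task. Marcotte~\cite{Marcotte} gave worst-case guarantees for several heuristics, and Gairing, Harks, and Klimm~\cite{GHK} determined the complexity of the problem. Their main theorem states that CNDP is strongly $\NP$-hard and $\APX$-hard, on both directed and undirected networks, already for affine latencies.

Their proof consists of three reductions.\footnote{Theorem numbers and comparisons refer to the arXiv version of~\cite{GHK}.} The first starts from \textsc{3-SAT} and gives $\NP$-hardness. The second starts from a bounded-occurrence version of \textsc{MAX-3-SAT} and gives $\APX$-hardness; its analysis solves a constrained nonlinear program for each clause and then rounds a fractional truth assignment. The third adds five types of auxiliary edges to handle undirected networks. A further argument removes edges of zero latency.

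\paragraph{Our Results and Used Techniques.}
We replace these arguments by one reduction from \textsc{Vertex Cover}. The network is a star together with direct links between its leaves. Every vertex and every edge of the input graph gives one commodity. A vertex commodity is served most cheaply through the center of the star, and an edge commodity is served most cheaply on its direct link. However, if both ends of an edge are served cheaply, the star offers a shortcut and the edge commodity abandons its link. Hence one of these three commodities must pay an extra unit, and these payments yield a vertex cover.

The argument looks at only one used path per commodity, so split flows need no rounding, and it does not depend on the directions of the edges. All latency functions are strictly increasing. The resulting inapproximability factor is $1.00009$, compared with $1.000024$ in~\cite{GHK}. The only hardness results we import concern \textsc{Vertex Cover}.

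Section~\ref{sec:apx}, which is independent of the reduction, shortens the proof of the main approximation result of~\cite{GHK}. We keep the two algorithms and the ideas behind their individual bounds. The max-min calculation that combines the bounds is replaced by a weighted average, which also shows that the scaling factor need not depend on the instance.

\paragraph{Further Related Work.}
Several ingredients are borrowed. Measuring the cost of an edge per unit of flow is Marcotte's device for solving CNDP without equilibrium constraints~\cite{Marcotte}. Placing a slow but cheap edge next to a fast but expensive path is the idea behind the clause gadget of~\cite{GHK}. Encoding a vertex cover by pairs of leaves of a star goes back to the multicut reduction of Garg, Vazirani, and Yannakakis~\cite{GVY}. \textsc{Vertex Cover} was also used by Basu, Lianeas, and Nikolova~\cite{BLN} for the minimum tollbooth problem. Hardness results for other design problems under selfish routing are due to Roughgarden~\cite{Rough06} for edge removal and to Bhaskar, Ligett, and Schulman~\cite{BLS} for investment under a budget.

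\section{Preliminaries}

An instance consists of a directed or undirected graph $G=(V,E)$ and a set $K$ of \emph{commodities}, each with a source, a different sink, and a positive demand. Every edge $e$ has a \emph{latency function} $S_e$ and a \emph{construction cost} $\ell_e>0$. A \emph{flow} $v$ distributes the demand of each commodity over simple paths from its source to its sink. A commodity \emph{uses} a path if it sends positive flow along it. We write $v_e^k$ for the flow of commodity $k$ on $e$, counting both directions if $G$ is undirected, and put $v_e=\sum_k v_e^k$.

Given capacities $z_e\ge0$, an edge is \emph{open} if $z_e>0$. Its latency is then $S_e(v_e/z_e)$. The other edges have infinite latency and carry no flow. A flow is a \emph{Wardrop equilibrium} for $z$ if each commodity uses only paths of minimum latency. A \emph{solution} of CNDP is a pair $(v,z)$ in which $v$ is a Wardrop equilibrium for $z$. The objective is to minimize
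\[
C(v,z)=\sum_{e\text{ open}}\bigl(S_e(v_e/z_e)\,v_e+\ell_e z_e\bigr),
\]
and $\OPT$ denotes the optimal value.

If the open edges connect each source to its sink, an equilibrium exists, and the equilibria are the minimizers of $\sum_{e\text{ open}}\int_0^{v_e}S_e(t/z_e)\,dt$~\cite{BMW}. For affine latencies and rational data this is a convex quadratic program, which can be solved exactly in polynomial time~\cite{KTK}. So it makes no difference whether an algorithm returns $z$ or $(v,z)$.

For an edge with $v_e>0$, we define its \emph{price} as its cost per unit of flow,
\[
p_e=S_e(x_e)+\ell_e/x_e,\qquad\text{where } x_e=v_e/z_e .
\]
The price of a used path is the sum of the prices of its edges, and the \emph{charge} of commodity $k$ is $c_k=\sum_{e:v_e>0}p_ev_e^k$. Ignoring open edges without flow, we get
\begin{equation}\label{eq:charge}
C(v,z)\ \ge\sum_{e:v_e>0}p_ev_e=\sum_{k\in K}c_k .
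\end{equation}
If $k$ has unit demand, then $c_k$ is a weighted average of the prices of the paths that $k$ uses. In particular, $k$ uses a path of price at most $c_k$.

We write $\tau(H)$ for the minimum size of a vertex cover of a graph $H$. Computing $\tau(H)$ is $\NP$-hard~\cite{Karp}. On cubic graphs, minimum vertex cover is $\APX$-hard~\cite{AK} and is $\NP$-hard to approximate within any factor smaller than $100/99$~\cite{CC}.

\section{Hardness}\label{sec:hard}

We first give the reduction and deduce strong $\NP$-hardness. The same instances then yield $\APX$-hardness.

\begin{theorem}\label{thm:np}
CNDP with affine latencies is strongly $\NP$-hard, both on directed and on undirected networks.
\end{theorem}

\begin{proof}
Let $H$ be a simple graph with vertices $1,\dots,n$ and $m$ edges. The network has a \emph{hub} $r$, nodes $s_i$ and $t_i$ for $i=1,\dots,n$, and the edges listed below; see Figure~\ref{fig}. In the undirected case we forget their directions. All construction costs are $1$.
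\begin{center}
\begin{tabular}{lllc}
\toprule
Type & Edges & Latency $S_e(x)$ & Minimum price\\
\midrule
spoke & $(s_i,r)$ and $(r,t_i)$ for each $i$ & $36x$ & $12$\\
vertex link & $(s_i,t_i)$ for each $i$ & $23+x$ & $25$\\
edge link & $(s_i,t_j)$ for each edge $ij$ of $H$, $i<j$ & $18+x$ & $20$\\
\bottomrule
\end{tabular}
\end{center}
The last column is the minimum of $S_e(x)+1/x$ over $x>0$. For every link there is a commodity of unit demand from its $s$-node to its $t$-node. We denote it by $i$ for a vertex link and by $ij$ for an edge link.

Each commodity can take its own link or its \emph{hub path}, which consists of two spokes. Since the spokes form a star, any other path contains a link and at least one further edge. We call such a path a \emph{detour}. (Detours exist only in the undirected case.) We prove two claims.
\begin{itemize}
\item[(a)] Every vertex cover $X$ of $H$ gives a solution of cost $24n+20m+|X|$.
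\item[(b)] Every solution $(v,z)$ gives a vertex cover $X$ of $H$ with $24n+20m+|X|\le C(v,z)$.
\end{itemize}

\emph{Proof of (a).}
Route each commodity $i\notin X$ along its hub path and buy capacity $6$ on its two spokes. Route every other commodity along its own link and buy capacity $1$ on that link. Buy nothing else. Each open edge carries one unit of flow. Thus open spokes, vertex links, and edge links have latencies $6$, $24$, and $19$, and costs $12$, $25$, and $20$, respectively. The total cost is $24(n-|X|)+25|X|+20m$, as claimed.

For each commodity, only one of its own link and its hub path has finite latency. For commodity $i$ this holds by construction, and for commodity $ij$ it holds because $i$ or $j$ lies in $X$. Moreover, each commodity has latency at most $24$, whereas a detour has latency at least $19+6=25$. So the flow is a Wardrop equilibrium.

\emph{Proof of (b).}
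By the table, a used hub path has price at least $24$, and a used detour has price at least $20+12=32$. Hence $c_i\ge24$ and $c_{ij}\ge20$ for all commodities. Call $i$ \emph{cheap} if $c_i<25$, and call $ij$ \emph{cheap} if $c_{ij}<21$. If $q$ commodities are not cheap, then \eqref{eq:charge} gives
\[
C(v,z)\ge 24n+20m+q .
\]

A cheap commodity $i$ uses a path of price less than $25$, which can only be its hub path. Both of its spokes are therefore open and have price less than $13$. A spoke of latency $y$ has price $y+36/y$, which is at least $13$ for $y\ge9$. So both spokes have latency less than $9$.

A cheap commodity $ij$ uses a path of price less than $21$, which can only be its own link. This link has latency at least $18$.

Consequently, $i$, $j$, and $ij$ are never all cheap: otherwise the path $s_i,r,t_j$ would have latency less than $18$, contradicting the equilibrium condition for $ij$. Let $X$ contain every vertex $i$ that is not cheap and one end of every edge $ij$ that is not cheap. Then $X$ is a vertex cover with $|X|\le q$, which proves (b).

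Together, (a) and (b) show that
\begin{equation}\label{eq:opt}
\OPT=24n+20m+\tau(H).
\end{equation}
The instance is built in polynomial time and all its coefficients are integers of size at most $36$, so the theorem follows.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=stealth,n/.style={draw,circle,inner sep=1pt,minimum size=17pt}]
\node[n] (si) at (0,0) {$s_i$};
\node[n] (ti) at (3,0) {$t_i$};
\node[n] (tj) at (5,0) {$t_j$};
\node[n] (sj) at (8,0) {$s_j$};
\node[n] (r) at (4,1.7) {$r$};
\draw[->] (si) -- node[above left]{\small $36x$} (r);
\draw[->] (sj) -- node[above right]{\small $36x$} (r);
\draw[->] (r) -- (ti);
\draw[->] (r) -- (tj);
\draw[->,dashed] (si) -- node[below,pos=0.6]{\small $23+x$} (ti);
\draw[->,dashed] (sj) -- node[below]{\small $23+x$} (tj);
\draw[->,dashed] (si) to[bend right=40] node[below]{\small $18+x$} (tj);
\end{tikzpicture}
\caption{The part of the network that belongs to an edge $ij$ of $H$. Spokes are solid and links are dashed.}\label{fig}
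\end{figure}

\begin{theorem}\label{thm:apx}
CNDP with affine latencies is $\APX$-hard, both on directed and on undirected networks. It is $\NP$-hard to approximate within a factor of $1.00009$.
\end{theorem}

\begin{proof}
Apply the reduction to a cubic graph $H$. Then $m=3n/2$ and $\tau(H)\ge m/3=n/2$, so \eqref{eq:opt} gives
\[
\OPT=54n+\tau(H)\le109\,\tau(H).
\]
The cover $X$ in (b) is read off from the charges in polynomial time, and it satisfies
\[
|X|-\tau(H)\le C(v,z)-\OPT .
\]
These two inequalities say that we have an L-reduction~\cite{PY}, which proves $\APX$-hardness. They turn a $(1+\epsilon)$-approximate solution into a $(1+109\epsilon)$-approximate vertex cover, and $109\cdot0.00009<1/99$.
\end{proof}

\begin{remark}\upshape
Theorem~3.1 of~\cite{GHK} says ``$\NP$-complete'', with the capacity vector as the certificate. This presupposes rational capacities of polynomial encoding length. Under that convention our proof also gives strong $\NP$-completeness: a certificate is checked by computing its equilibrium, and the capacities in (a) lie in $\{0,1,6\}$. For unrestricted real capacities we do not claim membership in $\NP$, and the abstract of the journal version of~\cite{GHK} likewise states only hardness. Indeed, one unit of demand on a single path with $S_e(x)=x$ has $\OPT=2\sum_e\sqrt{\ell_e}$, and comparing a sum of square roots with an integer is not known to be in $\NP$; see, e.g.,~\cite{ACMS}.
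\end{remark}

\section{Approximation}\label{sec:apx}

Suppose that all latencies belong to a set $\cS$ of continuously differentiable, strictly increasing, and unbounded functions $\mathbb{R}_{\ge0}\to\mathbb{R}_{\ge0}$. Fix $\mu,\gamma\in(0,1]$ such that, for all $S\in\cS$,
\begin{align}
aS(b)&\le aS(a)+\mu\,bS(b) &&\text{for all } a,b\ge0,\label{eq:mu}\\
a&\le\gamma b &&\text{for all } a,b>0 \text{ with } S(b)=S(a)+aS'(a).\label{eq:gamma}
\end{align}
The least such $\mu$ is the parameter $\mu(\cS)$ from the analysis of the price of anarchy~\cite{CSS,Rough03}. The equation in \eqref{eq:gamma} is the first-order condition for $a$ to maximize $a(S(b)-S(a))$. In~\cite{GHK}, $\gamma(\cS)$ is introduced as the maximizing ratio $a/b$ and is used as an upper bound on all such ratios. We take this property as the definition.

The choice $\mu=\gamma=1$ is always valid. For concave latencies, and in particular for affine ones, we can take $\mu=1/4$ and $\gamma=1/2$. This is because $S(a)\ge(a/b)S(b)$ for $a<b$, and $S(2a)\le S(a)+aS'(a)$.

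\subsection{Two Approximation Algorithms}

Both algorithms start from Marcotte's relaxation. Let $w_e$ be the minimum of $S_e(x)+\ell_e/x$ over $x>0$, attained at $a_e$. The derivative vanishes there, so $w_e=S_e(a_e)+a_eS_e'(a_e)$. Let $v^*$ route every commodity along a shortest path with respect to $w$, and put
\[
z^*_e=v^*_e/a_e,\qquad R=\sum_eS_e(a_e)v^*_e,\qquad Z=\sum_e\ell_ez_e^* .
\]
Every price $p_e$ is at least $w_e$, so \eqref{eq:charge} gives $R+Z=\sum_ew_ev_e^*\le\OPT$.

The algorithm \bte~\cite{Marcotte,GHK} buys $z_e=v_e^*/b_e$, where $S_e(b_e)=w_e$. Under $v^*$ each open edge then has latency $w_e$, so $v^*$ is an equilibrium with routing cost $R+Z$. By \eqref{eq:gamma} we have $z\le\gamma z^*$. The total cost is therefore at most
\[
A=R+(1+\gamma)Z .
\]

The algorithm \scale~\cite{GHK} buys $\lambda z^*$ for some $\lambda>\mu$. Let $v$ be an equilibrium for these capacities, let $T$ be its routing cost, and put $x_e=v_e/(\lambda z_e^*)$ on the open edges. We use the variational inequality technique of~\cite{CSS}. Since $v$ uses only fastest paths, and by \eqref{eq:mu},
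\[
T\le\sum_{e\text{ open}}v_e^*S_e(x_e)=\sum_{e\text{ open}}z_e^*a_eS_e(x_e)
\le\sum_{e\text{ open}}z_e^*\bigl(a_eS_e(a_e)+\mu x_eS_e(x_e)\bigr)=R+\frac{\mu}{\lambda}T .
\]
The total cost is therefore at most
\[
B(\lambda)=\frac{\lambda}{\lambda-\mu}R+\lambda Z .
\]
The factor used in~\cite{GHK} is $\mu+\sqrt{\mu R/Z}$, which minimizes $B$. So the bound $B(\lambda)$, for any $\lambda>\mu$, also applies to their version of the algorithm.

\subsection{Best-of-Two Approximation}

We can now prove Theorem~4.5 of~\cite{GHK}.

\begin{theorem}
Let $\lambda=(1+\gamma+\mu)/2$. Run \scale{} with this factor or with the factor of~\cite{GHK}. The cheaper of its solution and that of \bte{} has approximation ratio at most
\[
\frac{\lambda^2}{\lambda^2-\mu\gamma}=\frac{(1+\gamma+\mu)^2}{(1+\gamma+\mu)^2-4\mu\gamma}<1+\mu .
\]
\end{theorem}

\begin{proof}
We have $\lambda>\gamma$, $\lambda>\mu$, and
\[
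\lambda(\lambda-\gamma)\,A+\gamma(\lambda-\mu)\,B(\lambda)
=\lambda^2R+\lambda\bigl(\lambda+\gamma(2\lambda-1-\gamma-\mu)\bigr)Z=\lambda^2(R+Z).
\]
The two weights on the left are positive and sum to $\lambda^2-\mu\gamma$. Hence
\[
\min\{A,B(\lambda)\}\le\frac{\lambda^2}{\lambda^2-\mu\gamma}\,\OPT .
\]
The strict inequality in the theorem is equivalent to $\lambda^2>\gamma(1+\mu)$. This holds because $\lambda$ is the arithmetic mean of the distinct numbers $\gamma$ and $1+\mu$.
\end{proof}

In general we obtain the ratio $9/5$ with $\lambda=3/2$. For concave latencies we obtain $49/41$ with $\lambda=7/8$.

\section{Conclusion}

One family of instances accounts for the strong $\NP$-hardness and the $\APX$-hardness of CNDP on directed and undirected networks. The directed instances are acyclic, and each commodity has just two paths, of one and two edges. We chose the coefficients to keep the arithmetic simple and did not optimize the inapproximability factor. For affine latencies, the gap between $1.00009$ and $49/41$ remains wide.

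\end{document}
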